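\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\Sym{{\rm Sym}}
\def\tr{{\rm tr}\,}
\def\eps{\varepsilon}
\def\calJ{{\mathcal J}}
\def\calK{{\mathcal K}}
\def\calS{{\mathcal S}}
\def\calU{{\mathcal U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short proof of the Liouville theorem for limits of $C^{1,1}$ solutions to conformally invariant elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the strong comparison principle, the Hopf Lemma and the Liouville theorem of Li, Nguyen and Wang for fully nonlinear equations in the conformal Hessian. The first two are obtained by translating the $C^{1,1}$ competitor, without regularizing the other one. The Liouville theorem is reduced to an inequality between the values of the solution at collinear points. This inequality survives uniform limits, so no gradient estimate is needed.
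\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the classification of solutions of
\begin{equation}
f(\lambda(A^u)) = 1, \qquad \lambda(A^u) \in \Gamma, \qquad u > 0
\label{Eq:Main}
\end{equation}
on $\RR^n$, $n \geq 3$. Here $\lambda(A^u)$ is the vector of eigenvalues of the conformal Hessian
\[
A^u = -\frac{2}{n-2} u^{-\frac{n+2}{n-2}} \nabla^2 u + \frac{2}{(n-2)^2} u^{-\frac{2n}{n-2}} \big( n\, \nabla u \otimes \nabla u - |\nabla u|^2 I \big),
\]
the set $\Gamma \subset \RR^n$ is open and non-empty, and $f \in C^0(\bar\Gamma)$. Solutions, sub-solutions and super-solutions are meant in the viscosity sense (see Section \ref{Sec:SCP}). With $\bar\Gamma_n = [0,\infty)^n$, the hypotheses on $(f,\Gamma)$ are as follows.
\begin{enumerate}[(H1)]
\item $\Gamma$ and $f$ are invariant under permutations of the coordinates.
\item $\Gamma + \bar\Gamma_n \subset \Gamma$, and each compact $K \subset \Gamma$ admits a $\delta > 0$ with
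\[
f(\lambda + \mu) \geq f(\lambda) + \delta|\mu| \quad \text{for } \lambda \in K,\ \mu \in \bar\Gamma_n.
\]
\item $f$ is Lipschitz on compact subsets of $\Gamma$.
\item If $\lambda \in \bar\Gamma$ and $f(\lambda) \geq 1$, then $\lambda \in \Gamma$.
\item $\lambda_1 + \dots + \lambda_n > 0$ on $\Gamma$.
\end{enumerate}
These are the hypotheses of Li, Nguyen and Wang \cite{LNW}. They cover the $\sigma_k$-Yamabe equations, and include no concavity, homogeneity or uniform ellipticity.

For the Yamabe equation, the classification is due to Gidas, Ni and Nirenberg \cite{GNN} under a decay assumption and to Caffarelli, Gidas and Spruck \cite{CGS} in general. After work of Viaclovsky \cite{V} and of Chang, Gursky and Yang \cite{CGY} on $\sigma_k$-equations, Li and Li \cite{LL03, LL05} treated $C^2$ solutions of general equations, and Li and Nguyen \cite{LN} treated locally uniform limits of $C^2$ solutions. Chu, Li and Li \cite{CLL} have since found the optimal replacement of (H5) for entire $C^{1,1}_{\rm loc}$ solutions when $\Gamma$ is a cone.

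Our purpose is to give simpler proofs of the three main results of \cite{LNW}.

\begin{theorem}[Strong comparison principle]\label{Thm:SCP}
Assume {\rm (H1)--(H4)}. On a connected open set $\Omega \subset \RR^n$, let $u_1 \in USC(\Omega;[0,\infty))$ be a sub-solution and $u_2 \in LSC(\Omega;(0,\infty])$ a super-solution of \eqref{Eq:Main}, with $\ln u_1$ or $\ln u_2$ in $C^{1,1}_{\rm loc}(\Omega)$. If $u_1 \leq u_2$ and $u_1 \not\equiv u_2$, then $u_1 < u_2$ throughout $\Omega$.
\end{theorem}

\begin{theorem}[Hopf Lemma]\label{Thm:Hopf}
Assume {\rm (H1)--(H4)}. Let $\Omega \subset \RR^n$ be open, with $C^2$ boundary near $\hat x \in \partial\Omega$ and outer unit normal $\nu$ at $\hat x$. Let $u_1 \in USC(\Omega \cup \{\hat x\};[0,\infty))$ be a sub-solution and $u_2 \in LSC(\Omega \cup \{\hat x\};(0,\infty])$ a super-solution of \eqref{Eq:Main} in $\Omega$, with $\ln u_1$ or $\ln u_2$ in $C^{1,1}(\Omega \cup \{\hat x\})$. If $u_1 < u_2$ in $\Omega$ and $u_1(\hat x) = u_2(\hat x)$, then
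\[
\liminf_{t \to 0^+} t^{-1}(u_2 - u_1)(\hat x - t\nu) > 0.
\]
\end{theorem}

\begin{theorem}[Liouville theorem]\label{Thm:Liouville}
Assume {\rm (H1)--(H5)}. Let $v > 0$ be the locally uniform limit on $\RR^n$ of solutions $v_k \in C^{1,1}(B_{R_k}(0))$ of \eqref{Eq:Main}, where $R_k \to \infty$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $v$ is constant, $0 \in \Gamma$ and $f(0) = 1$.
\item There are $x_0 \in \RR^n$ and $a, b > 0$ with $f(2b^2a^{-2}, \ldots, 2b^2a^{-2}) = 1$ such that
\begin{equation}
v(x) = \Big(\frac{a}{1 + b^2|x - x_0|^2}\Big)^{\frac{n-2}{2}}.
\label{Eq:Bubble}
\end{equation}
\end{enumerate}
\end{theorem}

The choice $v_k = v$ covers entire $C^{1,1}_{\rm loc}$ solutions. Alternative (i) is in fact excluded by (H5). We keep it because the proof also works when (H5) is replaced by the super-harmonicity of $v$. We do not address the conjecture of \cite{LN} that the classification holds for all continuous viscosity solutions.

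In \cite{LNW}, Theorems \ref{Thm:SCP} and \ref{Thm:Hopf} are derived from two comparison principles for strict sub- and super-solutions. The argument uses sup- and inf-convolutions, Alexandrov's theorem, an Alexandrov--Bakelman--Pucci estimate, and a three-parameter barrier adapted from the treatment of $C^2$ competitors by Caffarelli, Li and Nirenberg \cite{CLN}. We replace all of this by Lemma \ref{Lem:Contact} and Hopf's classical barrier. The conclusion of that lemma is of a familiar kind, cf.\ \cite{Lions, Jensen, CIL}. Finding good contact points by mapping them onto a ball of parameters in a Lipschitz way is the idea behind the lemmas of Jensen and Slodkowski (see \cite{HL}), and the map we use is modelled on Minty's parametrization of monotone graphs \cite{Minty}. What we have not seen elsewhere is that, if the $C^{1,1}$ competitor is translated and tilted simultaneously, this map is Lipschitz even when the other competitor is only semicontinuous.

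The proof of Theorem \ref{Thm:Liouville} in \cite{LNW} follows \cite{LN}. It needs a local gradient estimate for $v_k$, a starting radius for the moving spheres which is uniform in $k$, and an analysis of the limits of the critical radii. It then invokes a lemma on isolated singularities \cite[Lemma 4.1]{LL05} and, as in \cite{Li07}, the almost everywhere differentiability of $v$. We keep two ideas of that proof. One is the comparison with Kelvin transforms \cite{LZhu, LZhang, LL05}. The other is the observation of Li and Li that super-harmonicity forbids two different slopes at infinity, a version of which they proved by averaging in \cite{LLpre}. The steps just listed, however, become unnecessary. We compare on one fixed ball, through a single minimization, and pass to the limit in an inequality which contains no derivatives. That inequality shows directly that $v^{-2/(n-2)}$ is a quadratic polynomial.

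Beyond elementary facts, we use only Rademacher's theorem, the Poisson formula and the conformal invariance of $A^u$. Section \ref{Sec:SCP} proves Theorems \ref{Thm:SCP} and \ref{Thm:Hopf}, for the same general class of equations as in \cite{LNW}. Section \ref{Sec:Liou} proves Theorem \ref{Thm:Liouville}.

\section{The strong comparison principle and the Hopf Lemma}\label{Sec:SCP}

Let $\Omega \subset \RR^n$ be open, where now $n \geq 1$. For $j = (s,p,M)$ in $\calJ = \RR \times \RR^n \times \Sym_n$ put $|j| = |s| + |p| + |M|$, with the operator norm on matrices. Consider
\begin{equation}
F(x, \psi, \nabla\psi, \nabla^2\psi) = 1 \quad \text{in } \Omega,
\label{Eq:F}
\end{equation}
where $\calU$ is relatively open in $\bar\Omega \times \calJ$ and $F \in C^0(\bar\calU)$. We make three assumptions.
\begin{enumerate}[(F1)]
\item Each compact $\calK \subset \calU$ admits a $\delta > 0$ such that, for $(x,j) \in \calK$ and $N \geq 0$,
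\[
(x, j + (0,0,N)) \in \calU \quad\text{and}\quad F(x, j + (0,0,N)) \geq F(x,j) + \delta|N|.
\]
\item Each compact $\calK \subset \calU$ admits a $C > 0$ such that
\[
|F(x,j) - F(x,j')| \leq C|j - j'| \quad \text{for } (x,j), (x,j') \in \calK.
\]
\item $F < 1$ on $\bar\calU \setminus \calU$.\footnote{In \cite{LNW} this condition is written for each $x$ separately, and is used in the form given here. The distinction does not arise for \eqref{Eq:Main}, where nothing depends on $x$.}
\end{enumerate}
Define the two closed sets
\[
\calS_1 = \{(x,j) \in \bar\calU : F \geq 1\}, \qquad \calS_2 = (\bar\Omega \times \calJ) \setminus \{(x,j) \in \calU : F > 1\}.
\]
By (F3) we have $\calS_1 \subset \calU$, and the definition in \cite{LNW} takes the following form.

\begin{definition}\label{Def:Visc}
A function $\psi \in USC(\Omega;\RR \cup \{-\infty\})$ is a sub-solution of \eqref{Eq:F} if
\[
(x, \psi(x), \nabla\varphi(x), \nabla^2\varphi(x)) \in \calS_1
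\]
whenever $\varphi$ is $C^2$ and $\psi - \varphi$ has a finite local maximum at $x \in \Omega$. Super-solutions $\psi \in LSC(\Omega;\RR \cup \{\infty\})$ are defined in the same way, with local minima and $\calS_2$. A solution is a function which is both.
\end{definition}

Theorems \ref{Thm:SCP} and \ref{Thm:Hopf} will follow from the next two statements.

\begin{theorem}[Strong comparison principle]\label{Thm:SCPF}
Assume {\rm (F1)--(F3)} and that $\Omega$ is connected. Let $\psi_1$ be a sub-solution and $\psi_2$ a super-solution of \eqref{Eq:F}, one of them in $C^{1,1}_{\rm loc}(\Omega)$. If $\psi_1 \leq \psi_2$ and $\psi_1 \not\equiv \psi_2$, then $\psi_1 < \psi_2$ throughout $\Omega$.
\end{theorem}

\begin{theorem}[Hopf Lemma]\label{Thm:HopfF}
Assume {\rm (F1)--(F3)} and that $\partial\Omega$ is $C^2$ near $\hat x \in \partial\Omega$, with outer unit normal $\nu$ at $\hat x$. Let $\psi_1$ be a sub-solution and $\psi_2$ a super-solution of \eqref{Eq:F}, respectively upper and lower semicontinuous on $\Omega \cup \{\hat x\}$, one of them in $C^{1,1}(\Omega \cup \{\hat x\})$. If $\psi_1 < \psi_2$ in $\Omega$ and $\psi_1(\hat x) = \psi_2(\hat x)$, then
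\[
\liminf_{t \to 0^+} t^{-1}(\psi_2 - \psi_1)(\hat x - t\nu) > 0.
\]
\end{theorem}

The following lemma lets us argue at a contact point as if both competitors were smooth.

\begin{lemma}\label{Lem:Contact}
Let $\psi_1$ be a sub-solution and $\psi_2$ a super-solution of \eqref{Eq:F}. Suppose that one of them, $\psi_i$, has a $\Lambda$-Lipschitz gradient near $\bar x \in \Omega$, where $\Lambda > 0$. If $\varphi$ is $C^2$ and $\psi_1 - \psi_2 + \varphi$ has a finite local maximum at $\bar x$, then there are $(\bar x, j_1) \in \calS_1$ and $(\bar x, j_2) \in \calS_2$ with
\[
j_2 - j_1 = (\psi_2 - \psi_1, \nabla\varphi, \nabla^2\varphi)(\bar x), \qquad |j_i| \leq |\psi_i(\bar x)| + |\nabla\psi_i(\bar x)| + \Lambda.
\]
\end{lemma}

\begin{proof}
We use no property of $\calS_1$ and $\calS_2$ other than closedness. So we may assume $i = 2$: otherwise pass to the pair $(-\psi_2, -\psi_1)$, exchanging the two sets and reflecting them by $j \mapsto -j$. After subtracting $|x - \bar x|^4$ from $\varphi$, we may also assume that $\bar x$ is the only maximum point in a ball $\bar B_\rho(\bar x)$, and that $\nabla\psi_2$ is $\Lambda$-Lipschitz in $B_{2\rho}(\bar x) \subset \Omega$.

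For each $\xi \in B_\rho(0)$, choose a maximum point $x_\xi$ in $\bar B_\rho(\bar x)$ of
\[
\Phi_\xi(x) = \psi_1(x) - \psi_2(x + \xi) + \varphi(x) + 2\Lambda\, \xi \cdot x,
\]
and put $y_\xi = x_\xi + \xi$. As $\xi \to 0$, $\Phi_\xi$ is a uniformly small perturbation of $\Phi_0$, so $\Phi_0(x_\xi) \to \Phi_0(\bar x)$. By upper semicontinuity $x_\xi \to \bar x$, and hence $\psi_1(x_\xi) \to \psi_1(\bar x)$.

Take two parameters $\xi, \xi'$ and write $x = x_\xi$, $x' = x_{\xi'}$. When we add the inequalities $\Phi_\xi(x) \geq \Phi_\xi(x')$ and $\Phi_{\xi'}(x') \geq \Phi_{\xi'}(x)$, the terms with $\psi_1$ and $\varphi$ cancel. With $x^t = x' + t(x - x')$, what remains is
\begin{align*}
2\Lambda\,(\xi - \xi') \cdot (x - x')
&\geq \int_0^1 \big[\nabla\psi_2(x^t + \xi) - \nabla\psi_2(x^t + \xi')\big] \cdot (x - x')\,dt \\
&\geq -\Lambda\,|\xi - \xi'|\,|x - x'|.
\end{align*}
Consequently
\[
|y_\xi - y_{\xi'}|^2 \geq |x - x'|^2 - |x - x'|\,|\xi - \xi'| + |\xi - \xi'|^2 \geq \tfrac34 |\xi - \xi'|^2.
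\]
Thus $y_\xi \mapsto \xi$ is a well-defined Lipschitz map, and so it sends null sets to null sets. By Rademacher's theorem, $\nabla\psi_2$ is therefore differentiable at $y_\xi$ for almost every $\xi$.

Fix such a $\xi$, small enough that $x_\xi \in B_\rho(\bar x)$. Let $T$ be the second order Taylor polynomial of $\psi_2$ at $y_\xi$ and $M_\xi$ its Hessian, so that $|M_\xi| \leq \Lambda$. For $\eps > 0$, the function $\psi_2(y) - T(y) + \eps|y - y_\xi|^2$ has a local minimum at $y_\xi$, and
\[
\psi_1(x) - T(x + \xi) - \eps|x - x_\xi|^2 + \varphi(x) + 2\Lambda\,\xi \cdot x
\]
has a local maximum at $x_\xi$. Applying Definition \ref{Def:Visc} and letting $\eps \to 0$, we get
\begin{align*}
\big(y_\xi,\ \psi_2(y_\xi),\ \nabla\psi_2(y_\xi),\ M_\xi\big) &\in \calS_2,\\
\big(x_\xi,\ \psi_1(x_\xi),\ \nabla\psi_2(y_\xi) - \nabla\varphi(x_\xi) - 2\Lambda\xi,\ M_\xi - \nabla^2\varphi(x_\xi)\big) &\in \calS_1.
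\end{align*}
Now let $\xi \to 0$ along a sequence for which $M_\xi$ converges.
\end{proof}

\subsection{Proof of the strong comparison principle}

Both theorems rest on one computation with Hopf's barrier. For $R, \beta > 0$, let
\[
h(x) = e^{-\beta|x|^2} - e^{-\beta R^2}, \qquad \Sigma = \{R/2 \leq |x| \leq R\}.
\]

\begin{proposition}\label{Prop:Barrier}
Assume {\rm (F1)--(F3)} and $B_R(0) \subset \Omega$. Let $\psi_1 \leq \psi_2$ be a sub-solution and a super-solution of \eqref{Eq:F}. Suppose that, for one of them, $|\psi_i|$, $|\nabla\psi_i|$ and the Lipschitz constant of $\nabla\psi_i$ are at most $\Lambda$ near each point of $\Sigma \cap \Omega$. Then there is a $\beta > 0$ such that, for all small $\mu > 0$, the function $\psi_1 - \psi_2 + \mu h$ on $\Omega$ has no non-negative local maximum at a point of $\Sigma \cap \Omega$.
\end{proposition}

\begin{proof}
The set $\calK_0 = \{(x,j) \in \calS_1 : x \in \Sigma,\ |j| \leq 3\Lambda + 1\}$ is a compact subset of $\calU$. Hence so is
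\[
\calK = \{(x, j + j') : (x,j) \in \calK_0,\ |j'| \leq \eta\}
\]
for some $\eta \in (0,1)$. With the constants $\delta$ and $C$ of $\calK$, fix $\beta$ so large that
\[
\delta\beta^2R^2 > C(1 + 2\beta R + 2\beta).
\]

Suppose that there is a non-negative local maximum at $x \in \Sigma \cap \Omega$, and put $t = \mu e^{-\beta|x|^2}$. Then $0 \leq (\psi_2 - \psi_1)(x) \leq \mu h(x) \leq t$. Lemma \ref{Lem:Contact} gives $(x,j_1) \in \calS_1$ and $(x,j_2) \in \calS_2$ with $j_2 = j_1 + (0,0,N) + E$, where
\[
N = 4t\beta^2\, x \otimes x, \qquad E = \big((\psi_2 - \psi_1)(x),\ -2t\beta x,\ -2t\beta I\big).
\]
We have
\[
t\beta^2R^2 \leq |N| \leq 4t\beta^2R^2, \qquad |E| \leq t(1 + 2\beta R + 2\beta).
\]
Since $t \leq \mu$, it follows that $|N| + |E| \leq \eta$ once $\mu$ is small in terms of $\beta$, $R$ and $\eta$. As $|j_i| \leq 3\Lambda$, we then have $(x,j_1) \in \calK_0$, and both $(x, j_1 + (0,0,N))$ and $(x,j_2)$ lie in $\calK \subset \calU$. By (F1) and (F2),
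\[
F(x,j_2) \geq F(x,j_1) + \delta|N| - C|E| > 1.
\]
This contradicts $(x,j_2) \in \calS_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:SCPF}]
The set $\{\psi_1 < \psi_2\}$ is open and non-empty. If it is not all of $\Omega$, it contains a ball, say $B_R(0)$, whose closure lies in $\Omega$ and whose boundary contains a point $\hat x$ with $\psi_1(\hat x) = \psi_2(\hat x)$. Take $\beta$ from Proposition \ref{Prop:Barrier}.

For small $\mu > 0$, the upper semicontinuous function $\psi_1 - \psi_2 + \mu h$ is non-positive on $\partial\Sigma$, because $h = 0$ on the outer sphere and $\psi_2 - \psi_1$ has a positive lower bound on the inner one. By the proposition, it cannot have a positive maximum in the interior of $\Sigma$. Hence
\begin{equation}
\psi_1 - \psi_2 + \mu h \leq 0 \quad \text{in } \Sigma.
\label{Eq:Lower}
\end{equation}
The same inequality holds in $\Omega \setminus B_R(0)$, where $h \leq 0$, and it is an equality at $\hat x$. So there is a local maximum with value $0$ at $\hat x$, contrary to the proposition.
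\end{proof}

\subsection{Proof of the Hopf Lemma}

\begin{proof}[Proof of Theorem \ref{Thm:HopfF}]
Choose a small ball, say $B_R(0)$, with $\hat x = R\nu$ and closure in $\Omega \cup \{\hat x\}$. The derivation of \eqref{Eq:Lower} applies to this ball without change. The lower limit in question is therefore at least $2\mu\beta R\,e^{-\beta R^2}$.
\end{proof}

We return to \eqref{Eq:Main}, with $n \geq 3$, and write $\gamma = \frac{2}{n-2}$ from now on. In terms of $\psi = -\ln u$ we have $A^u = A(\psi, \nabla\psi, \nabla^2\psi)$, where
\[
A(s,p,M) = e^{2\gamma s}\big(\gamma M + \gamma^2 p \otimes p - \tfrac12\gamma^2|p|^2 I\big).
\]
So \eqref{Eq:Main} is \eqref{Eq:F} with $\calU = \{\lambda(A) \in \Gamma\}$ and $F = f(\lambda(A))$. By definition, $u$ is a sub-solution (super-solution) of \eqref{Eq:Main} when $-\ln u$ is a super-solution (sub-solution) of \eqref{Eq:F}.

\begin{proof}[Proof of Theorems \ref{Thm:SCP} and \ref{Thm:Hopf}]
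The ordered eigenvalues are Lipschitz functions of a symmetric matrix. Adding $N \geq 0$ to the matrix decreases none of them and raises their sum by $\tr N \geq |N|$. Hence (H1)--(H4) imply (F1)--(F3), and Theorems \ref{Thm:SCPF} and \ref{Thm:HopfF} apply to $\psi_1 = -\ln u_2$ and $\psi_2 = -\ln u_1$. For Theorem \ref{Thm:Hopf}, note also that $u_2 - u_1 = u_2(1 - e^{\psi_1 - \psi_2})$ and that $u_2$ has a positive lower bound near $\hat x$.
\end{proof}

\section{Proof of the Liouville theorem}\label{Sec:Liou}

It is convenient to work with $w = u^{-\gamma}$, for which
\begin{equation}
A^u = w\nabla^2 w - \tfrac12|\nabla w|^2 I.
\label{Eq:Aw}
\end{equation}
For $\rho > 0$ and $y^* = \rho^2 y/|y|^2$, the Kelvin transform is given by
\[
u_\rho(y) = \Big(\frac{\rho}{|y|}\Big)^{n-2} u(y^*), \qquad w_\rho(y) := u_\rho(y)^{-\gamma} = \frac{|y|^2}{\rho^2}\, w(y^*).
\]
For every positive $C^2$ function $u$, the matrices $A^{u_\rho}(y)$ and $A^u(y^*)$ have the same eigenvalues (see \cite{LL03}). Applied to test functions, this shows that Kelvin transforms of solutions are solutions. Below, $\theta$ ranges over unit vectors.

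\begin{lemma}\label{Lem:Secant}
Assume {\rm (H1)--(H4)}. Let $u$ be a $C^{1,1}$ solution of \eqref{Eq:Main} near $\bar B_R(0)$, let $w = u^{-\gamma}$, and let $0 < L < R^2$ satisfy
\begin{equation}
\frac{L}{R^2} \max_{|y| = R} w < \min_{|y| \leq L/R} w.
\label{Eq:Bdry}
\end{equation}
Then $r\,w(s\theta) < s\,w(r\theta)$ whenever $0 < r < s \leq R$ and $rs \leq L$.
\end{lemma}

\begin{proof}
Consider the height at the origin of a secant of $w$ along a ray,
\[
D(r,s,\theta) = \frac{s\,w(r\theta) - r\,w(s\theta)}{s - r} = w(r\theta) - r\,\frac{w(s\theta) - w(r\theta)}{s - r}.
\]
Since $w$ is $C^1$, $D$ extends continuously to the compact set where $0 \leq r \leq s \leq R$ and $rs \leq L$. It is positive when $r = 0$ and, by \eqref{Eq:Bdry}, when $s = R$.

Suppose that $D \leq 0$ somewhere, and let $\rho^2 > 0$ be the minimum of $rs$ on $\{D \leq 0\}$. Then $D > 0$ for $rs < \rho^2$, and so $D \geq 0$ for $rs = \rho^2$. In view of the identity
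\[
(w_\rho - w)(s\theta) = \frac{s^2 - \rho^2}{\rho^2}\, D\Big(\frac{\rho^2}{s}, s, \theta\Big), \qquad \rho \leq s \leq R,
\]
we have $u_\rho \leq u$ in the annulus $\rho \leq |y| \leq R$, with equality on the inner sphere and strict inequality on the outer one. Theorem \ref{Thm:SCP} gives $D(\rho^2/s, s, \theta) > 0$ for $s > \rho$. Theorem \ref{Thm:Hopf} gives
\[
\frac{2}{\rho}\, D(\rho,\rho,\theta) = \frac{d}{ds}\Big|_{s = \rho} (w_\rho - w)(s\theta) > 0.
\]
Thus $D > 0$ wherever $rs = \rho^2$, contrary to the choice of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Liouville}]
The limit $v$ is a continuous solution of \eqref{Eq:Main}. This is the usual stability property: strict local extrema persist under uniformly small perturbations, and $\calS_1$, $\calS_2$ are closed. Put
\[
w = v^{-\gamma}, \qquad m = \limsup_{|y| \to \infty} \frac{w(y)}{|y|^2},
\]
and let $\langle \cdot \rangle_R$ denote the mean over $\partial B_R(0)$.

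\medskip
\noindent\underline{Step 1:} The number $m$ is finite, and
\begin{equation}
\langle w \rangle_R \geq mR^2 \quad \text{for all } R > 0.
\label{Eq:Mean}
\end{equation}

The Poisson integral
\[
H(y) = R^{n-2}(|y|^2 - R^2)\, \big\langle\, |y - \cdot\,|^{-n}\, v \big\rangle_R
\]
is harmonic in $|y| > R$, has boundary values $v$, and tends to $0$ at infinity. If $H > v$ somewhere, then $H - v$ attains a maximum $c > 0$ in $|y| > R$, and $\phi = H - c$ touches $v$ from below at the maximum point. There $\lambda(A^\phi) \in \Gamma$, while $\tr A^\phi = -\gamma\,\phi^{-\frac{n+2}{n-2}}\Delta\phi = 0$, contrary to (H5). Hence $v \geq H$, and
\[
\liminf_{|y| \to \infty} |y|^{n-2} v(y) \geq R^{n-2} \langle v \rangle_R.
\]
Raising this to the power $-\gamma$ and using the convexity of $t \mapsto t^{-\gamma}$, we get $mR^2 \leq \langle v \rangle_R^{-\gamma} \leq \langle w \rangle_R$.

\medskip
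\noindent\underline{Step 2:} For every $z \in \RR^n$,
\begin{equation}
w(z + s\theta) \leq \frac{s}{r}\, w(z + r\theta) \quad \text{if } 0 < r < s \text{ and } m\,rs \leq w(z).
\label{Eq:Secant}
\end{equation}

Translations do not change $m$, so let $z = 0$. By continuity in $r$, we may assume that $L = rs$ satisfies $mL < w(0)$. As $R \to \infty$, the left side of \eqref{Eq:Bdry} has upper limit $mL$ and the right side tends to $w(0)$. Fix $R > s$ for which \eqref{Eq:Bdry} holds. For this $R$ and all large $k$, it also holds with $v_k^{-\gamma}$ in place of $w$. Apply Lemma \ref{Lem:Secant} to $v_k$ and let $k \to \infty$.

\medskip
\noindent\underline{Step 3:} If $m = 0$, then $w$ is constant (cf.\ \cite[Lemma 11.2]{LZhang}).

\medskip
Given $x$ and $y = x + d\theta$ with $d > 0$, use \eqref{Eq:Secant} with $z = x - r\theta$ and $s = r + d$. As $r \to \infty$ we obtain $w(y) \leq w(x)$, and $x$, $y$ were arbitrary.

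\medskip
\noindent\underline{Step 4:} If $m > 0$, then $g(y) = w(y) - m|y|^2$ is affine.

\medskip
Call $p \in \RR^n$ an \emph{upper slope} of $g$ if there is a point $z$ such that
\[
g(y) \leq g(z) + p \cdot (y - z) + o(|y - z|) \quad \text{as } y \to z.
\]
In that case $w(z + r\theta) \leq w(z) + r(p + 2mz) \cdot \theta + o(r)$ as $r \to 0$, uniformly in $\theta$. Insert this in \eqref{Eq:Secant}, with $y = z + s\theta$ and $r = w(z)/(ms)$. As $|y| \to \infty$ we find
\[
w(y) \leq m|y - z|^2 + (p + 2mz) \cdot (y - z) + o(|y|),
\]
that is, $g(y) \leq p \cdot y + o(|y|)$. If $p$ and $p'$ are both upper slopes, we thus have
\[
2g(y) \leq (p + p') \cdot y - |(p - p') \cdot y| + o(|y|).
\]
Taking means and using \eqref{Eq:Mean}, we get $0 \leq -c_n|p - p'|R + o(R)$ as $R \to \infty$, where $c_n = \langle |y_1| \rangle_1 > 0$. So $g$ has at most one upper slope.

Let $q, x \in \RR^n$ and $\eps > 0$. By the definition of $m$, the function
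\[
y \mapsto g(y) - q \cdot y - \eps|y - x|^2
\]
tends to $-\infty$ at infinity. It attains its maximum at some $z$, and then $q + 2\eps(z - x)$ is an upper slope. Hence there is exactly one upper slope $p$. The choice $q = p$ now forces $z = x$, which means that
\[
g(y) - p \cdot y \leq g(x) - p \cdot x + \eps|y - x|^2 \quad \text{for all } x, y \in \RR^n,\ \eps > 0.
\]
Letting $\eps \to 0$, we see that $g(y) - p \cdot y$ is constant.

\medskip
By Steps 3 and 4, $w(y) = m|y - x_0|^2 + c$ for some $x_0 \in \RR^n$, with $c = w(x_0) > 0$. By \eqref{Eq:Aw}, $A^v = 2mc\,I$. The solution $v$ is smooth and so is its own test function, whence $(2mc, \ldots, 2mc) \in \Gamma$ and $f(2mc, \ldots, 2mc) = 1$. For $m = 0$ this is (i). For $m > 0$ it is (ii), with $a = 1/c$ and $b^2 = m/c$ in \eqref{Eq:Bubble}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

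\bibitem{CLN} L. Caffarelli, Y.Y. Li and L. Nirenberg, \emph{Some remarks on singular solutions of nonlinear elliptic equations III: viscosity solutions including parabolic operators}, Comm. Pure Appl. Math. 66 (2013), 109--143.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{An a priori estimate for a fully nonlinear equation on four-manifolds}, J. Anal. Math. 87 (2002), 151--186.

\bibitem{CLL} B.Z. Chu, Y.Y. Li and Z. Li, \emph{Liouville theorems for conformally invariant fully nonlinear equations. I}, arXiv:2311.07542.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., \emph{Notes on the differentiation of quasi-convex functions}, arXiv:1309.1772.

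\bibitem{Jensen} R. Jensen, \emph{The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations}, Arch. Rational Mech. Anal. 101 (1988), 1--27.

\bibitem{LL03} A. Li and Y.Y. Li, \emph{On some conformally invariant fully nonlinear equations}, Comm. Pure Appl. Math. 56 (2003), 1416--1464.

\bibitem{LLpre} A. Li and Y.Y. Li, \emph{A general Liouville type theorem for some conformally invariant fully nonlinear equations}, arXiv:math/0301239.

\bibitem{LL05} A. Li and Y.Y. Li, \emph{On some conformally invariant fully nonlinear equations, II. Liouville, Harnack and Yamabe}, Acta Math. 195 (2005), 117--154.

\bibitem{Li07} Y.Y. Li, \emph{Degenerate conformally invariant fully nonlinear elliptic equations}, Arch. Ration. Mech. Anal. 186 (2007), 25--51.

\bibitem{LN} Y.Y. Li and L. Nguyen, \emph{Symmetry, quantitative Liouville theorems and analysis of large solutions of conformally invariant fully nonlinear elliptic equations}, Calc. Var. Partial Differential Equations 56 (2017), Art. 99.

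\bibitem{LNW} Y.Y. Li, L. Nguyen and B. Wang, \emph{Towards a Liouville theorem for continuous viscosity solutions to fully nonlinear elliptic equations in conformal geometry}, in Geometric Analysis, Progr. Math. 333, Birkh\"auser, 2020, 221--244; arXiv:1901.03646.

\bibitem{LZhang} Y.Y. Li and L. Zhang, \emph{Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations}, J. Anal. Math. 90 (2003), 27--87.

\bibitem{LZhu} Y.Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. 80 (1995), 383--417.

\bibitem{Lions} P.-L. Lions, \emph{A remark on Bony maximum principle}, Proc. Amer. Math. Soc. 88 (1983), 503--508.

\bibitem{Minty} G. J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. 29 (1962), 341--346.

\bibitem{V} J. Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus of variations}, Duke Math. J. 101 (2000), 283--316.

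\end{thebibliography}

\end{document}
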